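# Investment horizon and risk attitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** When does a younger investor hold more stock? Gollier and Zeckhauser (2002) answered this question for complete markets, where the condition is that risk tolerance be convex. I answer it for the standard portfolio problem, in which the market is incomplete. The young hold at least as much stock as the old, for every distribution of i.i.d. returns, if and only if wealth times relative risk aversion is concave in wealth. The same condition makes the young less risk-averse with any number of assets, predictable returns, borrowing limits or a positive interest rate. Comparisons between all ages are more fragile: risk aversion is monotone in the horizon for every i.i.d. return only if relative risk aversion is constant.

## 1 Introduction

Savers are routinely advised to hold stocks while young and to move into bonds as they age. The textbook model gives no support to this advice. With independent returns and constant relative risk aversion (CRRA), the optimal portfolio is the same at every age.

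For other preferences, age matters. An old investor, making her last decision, judges gambles by her utility function. A young investor knows that she will invest again, so she judges them by a value function that includes this opportunity. The question is which utility functions guarantee that the opportunity makes her bolder.

Gollier and Zeckhauser (2002) showed that in complete markets, the answer is those with convex risk tolerance. But the standard portfolio problem, with one bond and one stock, is incomplete as soon as the stock has three possible returns. Incompleteness limits how an investor can spread a gain or loss across future states, and so works against the horizon effect. Convex risk tolerance remains necessary, but the argument for its sufficiency breaks down. To my knowledge, no necessary and sufficient condition has been found for this case.

My main theorem supplies one. Write $R(z)$ for relative risk aversion at wealth $z$. The young hold at least as much stock as the old, for every i.i.d. return, if and only if $zR(z)$ is concave. This is strictly stronger than the complete-market condition that $z/R(z)$ be convex. Necessity requires only two periods and a stock with three outcomes. Sufficiency holds in every market in which strategies can be scaled and mixed with the bond.

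My second theorem asks whether risk aversion also falls with *each* additional period. This holds for every i.i.d. return only under CRRA, when risk aversion does not change at all. The same is true with 'rises' in place of 'falls'. So preferences alone can rank the young against the old, but cannot deliver a non-trivial ranking of risk attitudes across all ages.

### 1.1 Related literature

The irrelevance of the horizon under CRRA is due to Mossin (1968), Samuelson (1969) and Merton (1969). The closest paper is Gollier and Zeckhauser (2002); see also Gollier (2001). Källblad and Zariphopoulou (2017) obtain related results on monotonicity in time for the complete lognormal market. Other work traces age effects to labour income rather than to the shape of utility (Bodie, Merton and Samuelson, 1992).

My proofs borrow two ideas. The first is to bound the curvature of a value function by rescaling an optimal strategy. It appears in Kramkov and Sîrbu (2006), where constant bounds on relative risk aversion pass to the value function in incomplete markets. Proposition 1 below finds all the upper bounds, constant or not, that hold in every market. The second is that a small chance of a crash acts like a ban on leverage, as in Liu, Longstaff and Pan (2003).

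### 1.2 Roadmap

Section 2 reviews comparative risk aversion, and section 3 presents the model. Section 4 proves a sharp bound on the risk aversion of value functions (Proposition 1). Section 5 compares the young with the old (Theorem 1), and section 6 compares all ages (Theorem 2). Arguments sketched in the text are proved in full in the appendices.

## 2 Setup and background

A *utility* is a four times continuously differentiable function $u:(0,\infty)\to\mathbf R$ with $u'>0>u''$ and $u'(0+)=\infty$. Its relative risk aversion and risk tolerance are
$$R(z):=-\frac{zu''(z)}{u'(z)}\qquad\text{and}\qquad T(z):=\frac{z}{R(z)}.$$
'Increasing' and 'decreasing' are meant weakly, and $x^+:=\max\{x,0\}$. I use repeatedly that if $f$ is positive and concave on $(0,\infty)$, then $f(z)/z$ is decreasing.

Let $\hat u:(0,\infty)\to\mathbf R$ be continuous and strictly increasing. Following Pratt (1964), call $v$ *less risk-averse than* $\hat u$ if $v\circ\hat u^{-1}$ is convex. Three standard facts will be needed.

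**(F1)** For continuously differentiable functions with positive derivatives, the property says that $v'/\hat u'$ is increasing. Where both are twice continuously differentiable, this means that $v$ has the lower relative risk aversion.

**(F2)** A finite-valued supremum of functions less risk-averse than $\hat u$ is less risk-averse than $\hat u$.

**(F3)** The property is equivalent to
$$[v(z)-v(y)][\hat u(y)-\hat u(x)]\ge[\hat u(z)-\hat u(y)][v(y)-v(x)]\quad\text{for all }x<y<z.$$
It therefore survives pointwise limits of both functions, provided the limit of $\hat u$ is continuous and strictly increasing.

## 3 The investment model

An investor has utility $u$ over terminal wealth. She can hold a bond, which pays no interest until section 5.1.

### 3.1 The standard portfolio problem

A *stock* is a gross return $G\ge0$ with finitely many values, such that $\mathbf EG>1$ and $\mathbf P(G<1)>0$. Returns are i.i.d. across periods. The value of wealth $w$ with $n$ periods to go is given by $v_0:=u$ and
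$$v_n(w):=\max_\pi\ \mathbf E\,v_{n-1}\big(w[1+\pi(G-1)]\big),\tag{1}$$
where the share $\pi$ is restricted only by the requirement that wealth stay positive.

Each $v_n$ is strictly concave and continuously differentiable, with $v_n'>0$. The maximiser $\pi_n(w)$ is unique and positive, and satisfies the first-order condition (appendix A). The old investor chooses $\pi_1(w)$.

If $G$ has two outcomes, the market is complete. Let $z_1,z_2$ be the old investor's optimal terminal wealths, $p_1,p_2$ their probabilities, and $q_1,q_2$ the risk-neutral probabilities. Then $u'(z_i)=v_1'(w)q_i/p_i$ and $q_1z_1+q_2z_2=w$. Differentiating in $w$ gives Wilson's (1968) formula
$$-\frac{v_1'(w)}{v_1''(w)}=q_1T(z_1)+q_2T(z_2).\tag{2}$$
This is why convexity of $T$ is the right condition in complete markets.

### 3.2 General markets

A *market* is a non-empty set $\mathcal G$ of strictly positive random variables such that $1+t(g-1)\in\mathcal G$ whenever $g\in\mathcal G$ and $t\in[0,1]$. Its elements are the terminal payoffs obtainable per dollar invested. Its value function is
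$$v(w):=\sup_{g\in\mathcal G}\mathbf E\,u(wg).$$
I consider only markets for which these expectations and suprema are finite.

The definition allows many assets, discrete or continuous trading, predictable returns, and bans on borrowing or short sales. Each $v_n$ in (1) is the value function of a market, since multiplying all dollar holdings of the stock by $t$ turns the payoff $g$ into $1+t(g-1)$.

### 3.3 Crashes as borrowing limits

For a strictly positive stock $G$, let $\bar v_n$ and $\bar\pi_n$ be the values and shares when $\pi$ is confined to $[0,1]$ in every period. This constrained problem is a limit of unconstrained ones.

**Lemma 1.** Let $G$ be a strictly positive stock. Let $G^\varepsilon$ equal $0$ with probability $\varepsilon$, and be distributed as $G$ otherwise. As $\varepsilon\downarrow0$, the values and shares (1) for $G^\varepsilon$ converge pointwise to $\bar v_n$ and $\bar\pi_n$, for every $n\ge1$.

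The proof is in appendix A.

## 4 How the opportunity to invest shapes risk attitude

The basic result of the paper says exactly how risk-averse a value function can be.

**Proposition 1.** For utilities $u$ and $\hat u$ with relative risk aversions $R$ and $\hat R$, the following are equivalent.

(i) In every market, the value function of $u$ is less risk-averse than $\hat u$.

(ii) For every stock with at most three outcomes, the one-period value function $v_1$ of $u$ is less risk-averse than $\hat u$.

(iii) There is a concave function $f$ with $zR(z)\le f(z)\le z\hat R(z)$ for all $z>0$.

*Sketch proof.* Suppose that the investor reacts to a change in wealth by simply rescaling her optimal payoff $W$. Her relative risk aversion is then
$$\frac{\mathbf E^Q[WR(W)]}{\mathbf E^QW},\qquad\text{where}\quad\frac{\mathrm dQ}{\mathrm d\mathbf P}=\frac{u'(W)}{\mathbf Eu'(W)}.\tag{3}$$
The option to react differently can only make her less risk-averse. Since she could have held more of the bond, $\mathbf E^QW\ge w$. Under (iii), Jensen's inequality then bounds (3) by $f(w)/w\le\hat R(w)$.

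Conversely, an investor at a binding borrowing limit does simply rescale, so (3) is exact for her. By Lemma 1, an unlikely crash reproduces this situation. ∎

The full proof is in appendix B. The contrast between (2) and (3) is the heart of the matter: a complete market averages $z/R(z)$, whereas the worst incomplete market averages $zR(z)$.

**Example 1.** Let $R(z)=z^{-\kappa}$ with $\kappa\ge0$. Risk tolerance $T(z)=z^{1+\kappa}$ is convex and vanishes at zero, so the complete-market condition holds for every $\kappa$. But if $\kappa>1$, then $zR(z)=z^{1-\kappa}$ is unbounded near zero and has no concave majorant. In that case no utility at all bounds the young investor's risk aversion across three-outcome stocks.

## 5 When do the young take more risk?

**Theorem 1.** For a utility $u$, the following are equivalent.

(a) For every stock and every wealth $w$, $\pi_2(w)\ge\pi_1(w)$.

(b) For every stock, every wealth $w$ and every horizon $n\ge1$, $\pi_n(w)\ge\pi_1(w)$.

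(c) In every market, the value function is less risk-averse than $u$.

(d) The function $z\mapsto zR(z)$ is concave.

If (d) fails, then (a) fails for a stock with three outcomes.

Condition (d) implies that $R$ is decreasing. It also implies that $T(z)=z^2/[zR(z)]$ is convex, because $(z,y)\mapsto z^2/y$ is convex, and decreasing in $y$, for $y>0$.

*Sketch proof.* Proposition 1 shows that (d) implies (c). The usual Arrow–Pratt argument then gives (b), and hence (a).

The remaining implication does not follow from Proposition 1. That result finds a stock that makes the young more averse to *some* gamble, whereas (a) requires the gamble to be the same stock.

I therefore use a very skewed stock, and a wealth level at which the borrowing limit is just starting to bind. The stock makes rare jumps into the region where the limit binds, and otherwise barely moves. The young investor's demand then reflects her risk aversion in that region, which is given by (3). ∎

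The full proof is in appendix D.

**Example 1 (continued).** With $R(z)=z^{-\kappa}$, the young hold at least as much of every stock as the old if and only if $\kappa\le1$.

**Example 2.** Let $u'(z)=z^{-\gamma}+z^{-\gamma-\delta}$ with $\gamma,\delta>0$. Then $R(z)=\gamma+\delta/(1+z^\delta)$, and
$$(zR)''=-\frac{\delta^2z^{\delta-1}\,[\,1+\delta+(1-\delta)z^\delta\,]}{(1+z^\delta)^3}.$$
So a sum of two CRRA utilities satisfies (d) exactly when their coefficients differ by at most one.

### 5.1 Interest

Suppose that the bond has gross return $\rho>0$ over the remaining horizon. The available payoffs are then $\rho\mathcal G$, where $\mathcal G$ is the market of discounted payoffs, and the value function is $w\mapsto v(\rho w)$.

**Corollary 1.** The function $w\mapsto v(\rho w)$ is less risk-averse than $u$ in every market if and only if some concave $f$ satisfies $zR(z)\le f(z)\le zR(z/\rho)$ for all $z>0$. Condition (d) is necessary and sufficient for this to hold at every $\rho\ge1$.

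*Proof.* Apply Proposition 1 with $\hat u(z):=u(z/\rho)$. Under (d), $R$ is decreasing, so $f(z)=zR(z)$ works for every $\rho\ge1$. For necessity, take $\rho=1$. ∎

## 6 What is special about constant relative risk aversion?

Theorem 1 compares every horizon with the shortest one. One might hope to iterate it and so rank all horizons. The next result rules this out, in both directions.

**Theorem 2.** For a utility $u$, the following are equivalent.

(a) For every stock and every $n\ge0$, $v_{n+1}$ is less risk-averse than $v_n$.

(b) For every stock and every $n\ge0$, $v_n$ is less risk-averse than $v_{n+1}$.

(c) $R$ is constant.

If (c) fails, then each of (a) and (b) fails for a stock with at most four outcomes.

*Sketch proof.* Suppose that (a) holds and that $R$ is not constant. Then $R$ is decreasing, so a borrowing limit binds above some threshold of wealth. Risk aversion jumps upwards there, because the investor loses the freedom to adjust her share.

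The threshold depends on the horizon. We can choose a stock whose usual return carries wealth from each period's threshold exactly to the next. The jumps from $n$ periods then pile up at a single wealth level.

Adding one more period moves this level down. An investor whose wealth lies between the two levels suffers all $n$ jumps, and gains only one period of investment opportunity. For large $n$, she becomes more risk-averse. ∎

The full proof is in appendix E.

**Remark.** The reversal constructed in the proof occurs on a narrow range of wealth. Theorem 2 also concerns attitudes to all gambles, not demand for the one stock that generates the value functions. I do not characterise the utilities for which $\pi_{n+1}\ge\pi_n$ holds for every stock and every $n$.

## Appendix A: Preliminaries, and proof of Lemma 1

Suppose that $v_{n-1}$ is strictly concave and continuously differentiable, with $v_{n-1}'>0$ and $v_{n-1}'(0+)=\infty$. The objective in (1) is strictly concave in $\pi$. Its slope is positive at $\pi=0$, and tends to $-\infty$ as $\pi\uparrow1/(1-\min G)$. So the maximiser is unique, positive and interior.

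Write $\alpha=\pi w$. Since $G$ is non-degenerate, $\mathbf Ev_{n-1}(w+\alpha(G-1))$ is strictly concave in $(w,\alpha)$, so $v_n$ is strictly concave. By the envelope theorem, at the optimal $\alpha$,
$$v_n'(w)=\mathbf Ev_{n-1}'(w+\alpha(G-1))\ge\mathbf P(G<1)\,v_{n-1}'(w).$$
Thus $v_n$ inherits all the stated properties.

In the same way, each $\bar v_n$ is strictly concave and $\bar\pi_n$ is unique. The envelope theorem, now holding the share fixed, gives
$$\bar v_n'(w)=\mathbf E\big[H\,\bar v_{n-1}'(wH)\big],\qquad H:=1+\bar\pi_n(w)(G-1).\tag{4}$$

*Proof of Lemma 1.* For small $\varepsilon$, $G^\varepsilon$ is a stock, and its optimal shares lie in $(0,1)$. Suppose inductively that $v^\varepsilon_{n-1}\to\bar v_{n-1}$ pointwise. By concavity, the convergence is locally uniform.

Fix $w$, and let $\bar F(\pi)$ be the constrained problem's objective. The objective for $G^\varepsilon$ is
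$$F^\varepsilon(\pi)=(1-\varepsilon)\,\mathbf Ev^\varepsilon_{n-1}\big(w[1+\pi(G-1)]\big)+\varepsilon\,v^\varepsilon_{n-1}\big(w(1-\pi)\big).$$
The first term converges to $\bar F$ uniformly on $[0,1]$. The second is at most $\varepsilon v^\varepsilon_{n-1}(w)\to0$, and tends to zero for each fixed $\pi<1$.

Since $\bar F$ is continuous, it follows that $\max F^\varepsilon\to\max\bar F$ and that $\bar F(\pi^\varepsilon_n(w))\to\max\bar F$. As $\bar F$ has a unique maximiser on $[0,1]$, we get $\pi_n^\varepsilon(w)\to\bar\pi_n(w)$. ∎

## Appendix B: Proof of Proposition 1

That (i) implies (ii) is immediate.

**(iii) implies (i).** For $g\in\mathcal G$, put $g_t:=1+t(g-1)$ and $v_g(w):=\sup_{t\in[0,1]}\mathbf Eu(wg_t)$. Then $v=\sup_gv_g$. By (F2), it suffices to show that each $v_g$ is less risk-averse than $\hat u$.

We may assume that $g$ is bounded and bounded away from zero. Indeed, let $g^j$ be $g$ truncated to $[1/j,j]$. Both $g_t$ and $g^j_t$ lie between $1$ and $g$, so
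$$|v_{g^j}(w)-v_g(w)|\le\mathbf E\big[\,|u(wg)-u(w)|\,\mathbf 1_{\{g^j\ne g\}}\big]\to0,$$
and (F3) applies. For such a bounded $g$, the function $v_g$ is continuous and the supremum over $t$ is attained.

Fix $w_0$, let $t$ be optimal at $w_0$, and put $W:=w_0g_t$. If $t>0$, then the derivative of the objective in $t$ is non-negative, so
$$\mathbf E[u'(W)(W-w_0)]\ge0.$$
This also holds if $t=0$. With $Q$ as in (3), we thus have $\mu:=\mathbf E^QW\ge w_0$.

The function $\phi(w):=\mathbf Eu(wg_t)$ is twice continuously differentiable, lies below $v_g$, and equals it at $w_0$. Its relative risk aversion at $w_0$ is
$$\frac{\mathbf E^Q[WR(W)]}{\mu}\le\frac{\mathbf E^Qf(W)}{\mu}\le\frac{f(\mu)}{\mu}\le\frac{f(w_0)}{w_0}\le\hat R(w_0).$$
Hence $\phi\circ\hat u^{-1}$ has a non-negative second derivative at $\hat u(w_0)$.

So the continuous function $V:=v_g\circ\hat u^{-1}$ is touched from below, at every point, by a smooth function whose second derivative there is non-negative. Suppose that $V$ is not convex. Then for some affine $\ell$ and some $\eta>0$, the function $V(y)-\ell(y)+\eta y^2$ has an interior local maximum. Replacing $V$ by the touching function at that point gives a local maximum with second derivative at least $2\eta$, which is impossible.

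**(ii) implies (iii).** Fix $0<z_1<w<z_2$ and positive weights $q_1+q_2=1$ with $\sum_iq_iz_i>w$. Let $G=z_i/w$ with probability $p_i$ proportional to $q_i/u'(z_i)$.

At wealth $w$, the slope of the one-period objective at $\pi=1$ is a positive multiple of $\sum_iq_i(z_i-w)>0$. Its slope at $\pi=0$ is therefore positive too, so $G$ is a stock. By continuity, $\bar\pi_1=1$ near $w$, so $\bar v_1(y)=\sum_ip_iu(yz_i/w)$ for $y$ near $w$.

By (ii), Lemma 1 and (F3), $\bar v_1$ is less risk-averse than $\hat u$. Comparing relative risk aversions at $w$ gives
$$\frac{\sum_iq_iz_iR(z_i)}{\sum_iq_iz_i}\le\hat R(w).$$
Vary the weights so that $\sum_iq_iz_i\downarrow w$. This shows that every chord of $zR(z)$ spanning $w$ has height at most $w\hat R(w)$ at $w$. Letting $z_1,z_2\to w$ also gives $R(w)\le\hat R(w)$.

The least concave majorant of a function on an interval is the supremum of its chords, degenerate ones included. That majorant of $zR(z)$ is the required $f$. ∎

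## Appendix C: An expansion lemma

None of the properties in Theorems 1 and 2 is affected by changing the units of wealth or of utility. We may therefore place any chosen wealth level at $1$, and assume that $u'(1)=1$.

Fix finitely many positive numbers $z_i\ne1$ (for $i\ge1$), and weights $q_i\ge0$ that are not all zero. Put
$$p_i:=\frac{q_i}{u'(z_i)},\qquad p:=\sum_ip_i,\qquad c:=-\sum_iq_i(z_i-1).$$
For small $\lambda>0$, let $G_\lambda$ equal $z_i$ with probability $\lambda p_i$, and $1+\lambda c$ with probability $1-\lambda p$.

For $\pi\in[0,1]$, write $H_i:=1+\pi(z_i-1)$ and $H_0:=1+\lambda c\pi$. Sums run over $i\ge1$. Define
$$\begin{aligned}\Phi(w,\pi)&:=cu'(w)+\sum_ip_i(z_i-1)u'(wH_i),\\ M(w,\pi)&:=c\pi\,[u'(w)+wu''(w)]+\sum_ip_i\,[H_iu'(wH_i)-u'(w)].\end{aligned}$$
Then $\Phi_\pi<0$, $\Phi(1,1)=0$ and $M_\pi=\Phi+w\Phi_w$. In particular, $\Phi(w,0)=u'(w)\Phi(1,0)>0$.

We have $\mathbf EG_\lambda-1=\lambda\Phi(1,0)+O(\lambda^2)$. Moreover, either $c<0$ or some $z_i<1$ has positive weight. So $G_\lambda$ is a strictly positive stock for small $\lambda$.

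Let $\pi^*(w):=1$ if $\Phi(w,1)\ge0$, and otherwise let $\pi^*(w)$ be the root of $\Phi(w,\cdot)$ in $(0,1)$. Put
$$m(w):=M(w,\pi^*(w)),\qquad k(w):=m(w)/u'(w).$$
Finally, define the constants
$$a:=\Phi_w(1,1)=\sum_iq_i(z_i-1)[R(1)-R(z_i)],\qquad\Psi:=\sum_iq_i(z_i-1)[k(z_i)-k(1)],$$
$$b:=-\Phi_\pi(1,1)>0,\qquad A:=M_w(1,1),\qquad\Psi_0:=c^2u''(1)-pc.$$
Note that $M_\pi(1,1)=a$.

**Lemma 2.** For the stock $G_\lambda$, write $\bar v_n'=u'+\lambda e_n$. For each fixed $n\ge0$, the following hold as $\lambda\downarrow0$.

(i) On each compact subset of $(0,\infty)$, $e_n\to nm$ uniformly, and the Lipschitz constant of $e_n$ stays bounded.

(ii) For each $x\in\mathbf R$,
$$\frac{1-\bar\pi_{n+1}(1+\lambda x)}{\lambda}\to y_n(x):=\frac{(-ax-\Psi_0-n\Psi)^+}{b}.$$

(iii) For each $x\in\mathbf R$, $[e_n(1+\lambda x)-e_n(1)]/\lambda\to E_n(x)-E_n(0)$, where $E_0:=0$ and
$$E_{n+1}(x):=E_n(x+c)+Ax-a\,y_n(x).$$

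*Proof.* Since $e_0=0$, (i) and (iii) hold for $n=0$. Assume them for $n$. I prove (ii) for $n$, and (i) and (iii) for $n+1$.

Call a family of functions of $(w,\pi)$, indexed by $\lambda$, *tame* if it is bounded and Lipschitz on $K\times[0,1]$, uniformly in small $\lambda$, for every compact $K\subset(0,\infty)$.

*The optimal share.* The $\pi$-derivative of the objective defining $\bar v_{n+1}(w)$, divided by $\lambda w$, is
$$(1-\lambda p)\,c\,\bar v_n'(wH_0)+\sum_ip_i(z_i-1)\bar v_n'(wH_i)=\Phi(w,\pi)+\lambda\,\Xi(w,\pi),\tag{5}$$
where
$$\Xi:=c\,\frac{u'(wH_0)-u'(w)}{\lambda}-pc\,u'(wH_0)+(1-\lambda p)\,c\,e_n(wH_0)+\sum_ip_i(z_i-1)e_n(wH_i).$$
By (i) and the smoothness of $u$, $\Xi$ is tame, and $\Xi(1,1)\to\Psi_0+n\Psi$.

On $K\times[0,1]$ and for small $\lambda$, expression (5) is thus uniformly Lipschitz in $w$, and decreases in $\pi$ at a rate bounded away from zero. Hence $\bar\pi_{n+1}$ is uniformly Lipschitz on $K$, and converges uniformly to $\pi^*$.

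At $(w,\pi)=(1+\lambda x,1-\lambda y)$ with $y\ge0$, expression (5) equals
$$\lambda\,[\,ax+by+\Psi_0+n\Psi+o(1)\,].$$
Since (5) is strictly decreasing in $\pi$, this proves (ii).

*Marginal utility.* By (4), with $\pi=\bar\pi_{n+1}(w)$,
$$\bar v_{n+1}'(w)=(1-\lambda p)H_0\,\bar v_n'(wH_0)+\lambda\sum_ip_iH_i\,\bar v_n'(wH_i).$$
Since $u$ is four times continuously differentiable, Taylor's theorem gives a tame $\theta$ with
$$(1-\lambda p)H_0u'(wH_0)=u'(w)+\lambda\big(c\pi[u'(w)+wu''(w)]-pu'(w)\big)+\lambda^2\theta.$$
Therefore
$$e_{n+1}(w)=e_n(wH_0)+M(w,\pi)+\lambda\,\Theta(w,\pi)\quad\text{at }\pi=\bar\pi_{n+1}(w),\tag{6}$$
where
$$\Theta:=\theta+(c\pi-pH_0)\,e_n(wH_0)+\sum_ip_iH_i\,e_n(wH_i)$$
is tame. Together with the properties of $\bar\pi_{n+1}$ just established, (6) gives (i) for $n+1$.

Now take $w=1+\lambda x$. By (ii), $wH_0=1+\lambda(x+c)+O(\lambda^2)$. So (6) becomes
$$e_{n+1}(1+\lambda x)=e_n(1+\lambda(x+c))+M(1,1)+\lambda\,[Ax-a\,y_n(x)]+\lambda\,\Theta(1,1)+o(\lambda).$$
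Subtracting the same equation at $x=0$ gives (iii) for $n+1$. ∎

**The case of one jump.** Suppose that there is a single jump $z=e^s$, with weight $q=1$. Then
$$c=1-z,\qquad a=(z-1)[R(1)-R(z)],\qquad\Psi=(z-1)[k(z)-k(1)].$$
Put $r(x):=R(e^x)$ and
$$D:=\int_0^s[r(x+s)-r(x)]\,\mathrm dx,$$
so that $u'(z^2)/u'(z)^2=e^{-D}$. Direct substitution gives
$$\Phi(z,1)=(z-1)\,u'(z)\,(e^{-D}-1).\tag{7}$$
Wherever $\pi^*(w)=1$, we have $k(w)=c[1-R(w)]+p\,[zu'(wz)/u'(w)-1]$. Since $\pi^*(1)=1$, it follows that
$$k(z)-k(1)=-a+z(e^{-D}-1)\qquad\text{whenever }\Phi(z,1)\ge0.\tag{8}$$

## Appendix D: Proof of Theorem 1

Proposition 1 with $\hat u=u$ shows that (d) implies (c). Clearly (b) implies (a).

**(c) implies (b).** By (c) and (F1), $h:=v_{n-1}'/u'$ is increasing. Let $W:=w[1+\pi_1(w)(G-1)]$. Since $\pi_1(w)>0$, $W-w$ has the sign of $G-1$. The first-order condition $\mathbf E[(G-1)u'(W)]=0$ then gives
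$$\mathbf E[(G-1)v_{n-1}'(W)]=\mathbf E\big[(G-1)u'(W)\,(h(W)-h(w))\big]\ge0.$$
By strict concavity of the objective, $\pi_n(w)\ge\pi_1(w)$.

**(a) implies (d).** Suppose that $(zR)''>0$ at some point, and hence on an open interval. $R$ cannot be constant on that interval, so the interval contains a point at which $R'\ne0$. Normalise that point to $1$.

Write $r_1:=r'(0)$ and $r_2:=r''(0)$. Then $r_1\ne0$ and $r_1+r_2=(zR)''(1)>0$.

Take a single jump $z=e^s$, where $s$ is small and has the opposite sign to $r_1$. Taylor expansion gives
$$D=r_1s^2+r_2s^3+o(s^3),\qquad-a=r_1s^2+\tfrac12(r_1+r_2)s^3+o(s^3).$$
In particular, $a\ne0$. By (7), $\Phi(z,1)$ has the sign of $-r_1s$, which is positive. So (8) applies:
$$\begin{aligned}k(z)-k(1)&=r_1s^2+\tfrac12(r_1+r_2)s^3-(1+s)(r_1s^2+r_2s^3)+o(s^3)\\&=-\tfrac12(r_1+r_2)s^3+o(s^3).\end{aligned}$$
Hence $\Psi=-\tfrac12(r_1+r_2)s^4+o(s^4)$. Fix $s$ small enough that $\Psi<0$.

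Put $x:=-\Psi_0/a$. Then $y_0(x)=0$ and $y_1(x)=-\Psi/b>0$. By Lemma 2(ii), for small $\lambda$,
$$\bar\pi_2(1+\lambda x)<\bar\pi_1(1+\lambda x).$$
Fix such a $\lambda$. By Lemma 1, the same strict inequality holds in the unconstrained problem for the three-outcome stock $G_\lambda^\varepsilon$, once $\varepsilon$ is small. So (a) fails. ∎

## Appendix E: Proof of Theorem 2

If $R$ is constant, then $u(wy)$ is a positive affine function of $u(w)$ for each $y>0$, and optimal shares do not depend on wealth. So every $v_n$ is a positive affine transformation of $u$, and both (a) and (b) hold.

For the converse, suppose that $R$ is not constant, and that either (a) or (b) holds for all stocks with at most four outcomes. By Lemma 1 and (F3), the same ranking holds for the functions $\bar v_n$ of every strictly positive stock with at most three outcomes.

**Step 1: $R$ is decreasing under (a), and increasing under (b).**

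Under (a), Proposition 1 shows that $zR(z)$ is concave, so $R$ is decreasing.

Under (b), take $0<z_1<w<z_2$ and probability weights with $\sum_iq_iz_i=w$. Let $G=z_i/w$ with probability proportional to $q_i/u'(z_i)$. This is a stock with $\pi_1(w)=1$, so (2) gives $\sum_iq_iT(z_i)\le T(w)$. Thus $T$ is concave, and $R(z)=z/T(z)$ is increasing.

**Step 2: there are jumps for which $c>0$, $a\ne0$ and $\Psi=ac$.**

Choose two wealth levels at which $R$ differs. Normalise the larger to $1$, and call the smaller $1-\sigma$. For $t\in[0,1]$, take
$$z_1=1-\sigma,\quad q_1=1,\qquad z_2=1+\sigma,\quad q_2=1-t.$$
Then $c=t\sigma$ and
$$a=\sigma[R(z_1)-R(1)]+(1-t)\,\sigma[R(1)-R(z_2)].$$
For every $t$, therefore, $a>0$ under (a) and $a<0$ under (b).

Since $\Phi_\pi<0$, the share $\pi^*(w)$ depends continuously on $t$, and so does $\Psi/a-c$. It suffices to show that $\Psi/a-c$ is positive at $t=0$ and non-positive at $t=1$.

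*At $t=0$.* Here $c=0$ and $\Psi=\sigma[k(z_2)-k(z_1)]$. By Lemma 2(i), $\bar v_1'/u'=1+\lambda k+o(\lambda)$. So $k$ is increasing under (a), and decreasing under (b).

As $x\to0$, we have $\pi^*(1+x)=1-(-ax)^+/b+o(x)$, and therefore
$$m(1+x)=m(1)+Ax-\frac ab(-ax)^++o(x).$$
Since $a\ne0$, the function $k$ is not differentiable at $1$, so it is not constant on $[z_1,z_2]$. Hence $\Psi$ is non-zero and has the sign of $a$, as required.

*At $t=1$.* There is now a single jump $z=1-\sigma$, with $c=\sigma$ and $\Psi=\sigma[k(1)-k(z)]$.

Under (b), $D\ge0$, so $\Phi(z,1)\ge0$ by (7). Then (8) gives $k(1)-k(z)\ge a$. As $a<0$, it follows that $\Psi/a\le c$.

Under (a), $D\le0$, so $\Phi(z,1)\le0$. Thus $\Phi(w,\pi^*(w))=0$ at both $w=z$ and $w=1$. This equation reads $p\,u'(wH_1)=u'(w)$. Substituting it into $M$ gives
$$k(w)=1-p-\sigma\pi^*(w)R(w)\qquad\text{for }w\in\{z,1\}.$$
Therefore
$$k(1)-k(z)=\sigma[\pi^*(z)R(z)-R(1)]\le\sigma[R(z)-R(1)]=a.$$
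As $a>0$, again $\Psi/a\le c$.

By the intermediate value theorem, some $t\in(0,1]$ gives $\Psi=ac$. Fix this $t$.

**Step 3: the ranking fails for large $n$.**

Since $\Psi=ac$, we have $y_{n-1}(x+c)=y_n(x)$ for all $n\ge1$. The recursion in Lemma 2(iii) then gives, by induction,
$$E_n(x)=nAx-na\,y_{n-1}(x)+\text{constant}\qquad(n\ge1).$$
Let $x_n$ solve $ax_n+\Psi_0+n\Psi=0$, so that
$$y_n(x)=\frac{(a(x_n-x))^+}{b},\qquad y_{n-1}(x)=\frac{(a(x_n+c-x))^+}{b}.$$
Between $x_n$ and $x_n+c$, the function $E_{n+1}-E_n$ therefore changes by $c\,\Gamma_n$, where
$$\Gamma_n:=\begin{cases}A-na^2/b&\text{if }a>0,\\A+(n+1)a^2/b&\text{if }a<0.\end{cases}$$

Consider the wealth levels $w:=1+\lambda x_n$ and $\tilde w:=w+\lambda c>w$. Write $d:=e_{n+1}-e_n$, so that $\bar v_{n+1}'/\bar v_n'=1+\lambda d/\bar v_n'$. For fixed $n$, Lemma 2 gives
$$\begin{aligned}d(w)&\to m(1),&\qquad d(\tilde w)-d(w)&=\lambda c\,\Gamma_n+o(\lambda),\\ \bar v_n'(w)&\to1,&\qquad\bar v_n'(\tilde w)-\bar v_n'(w)&=-\lambda cR(1)+o(\lambda).\end{aligned}$$
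Hence
$$\frac{\bar v_{n+1}'(\tilde w)}{\bar v_n'(\tilde w)}-\frac{\bar v_{n+1}'(w)}{\bar v_n'(w)}=\lambda^2c\,\big[\,\Gamma_n+m(1)R(1)+o(1)\,\big].\tag{9}$$

Choose $n$ large, and then $\lambda$ small. Under (a), $\Gamma_n\to-\infty$, so (9) is negative. Under (b), $\Gamma_n\to+\infty$, so (9) is positive. By (F1), either conclusion contradicts the ranking of $\bar v_n$ and $\bar v_{n+1}$. ∎
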